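\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Problem}{Problem}
\newtheorem*{FirstTheorem}{First Theorem}
\newtheorem*{SecondTheorem}{Second Theorem}
\newtheorem*{ThirdTheorem}{Third Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\PPrim}{\Pc\text{-}\mathrm{Prim}}
\DeclareMathOperator{\Prim}{Prim}
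\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}

\title{The orbit method for singular Poisson orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbit method predicts that annihilators of simple modules are labelled by symplectic leaves. For a Poisson order $A$ over a complex affine Poisson algebra $Z$, Launois and Topley proved that the space of annihilators of simple Poisson $A$-modules is homeomorphic to the space of symplectic cores of $\Prim(A)$, provided that $\Spec(Z)$ is smooth and its leaves are locally closed. We remove both hypotheses, and we extend the theorem to all Poisson orders in the sense of Brown and Gordon, including symplectic reflection algebras. Over an arbitrary field we show that the annihilators of simple Poisson modules are exactly the Poisson primitive ideals, and that the support of a simple module lies generically in a single core. Over an algebraically closed field of characteristic zero we classify the simple Poisson modules supported at a point, which yields an explicit simple module for every core.
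\end{abstract}

\maketitle

\section{Introduction}

\subsection{The orbit method and Poisson orders}
According to Kirillov's orbit method, the irreducible representations of a quantised algebra should be governed by the symplectic leaves of its classical limit. The model result is Dixmier's parametrisation of the primitive ideals of $U(\g)$ by coadjoint orbits, for $\g$ complex, solvable and algebraic \cite[Chapter~6]{Di}.

Symplectic reflection algebras at $t=0$ and quantum groups at roots of unity are related to Poisson geometry in another way. Such an algebra $A$ is a finite module over a central Poisson algebra $Z$, and each Hamiltonian derivation $\{z,\cdot\}$ of $Z$ extends to a derivation $H(z)$ of $A$. Brown and Gordon \cite{BG} call this structure a \emph{Poisson order}. Launois and Topley \cite{LT} introduced Poisson modules over Poisson orders and established an orbit method for them, under two geometric restrictions on $Z$. The purpose of this paper is to show that neither restriction is needed.

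\subsection{Poisson modules and symplectic cores}
A Poisson $A$-module is an $A$-module on which the Hamiltonian derivations act compatibly. The definition in \cite{LT} is designed for maps $H:Z\to\Der(A)$ satisfying Leibniz and Jacobi identities on all of $A$, and these are not part of the definition in \cite{BG}. In \S\ref{S:orders} we give a definition which applies to every Poisson order of Brown and Gordon, and which agrees with that of \cite{LT} when the identities hold.

For an ideal $I$ of $A$, let $\Pc(I)$ be the largest $H(Z)$-stable ideal inside $I$. The ideals $\Pc(I)$ with $I$ primitive are called \emph{Poisson primitive}, and they form a set $\PPrim(A)$. The fibres of
\[
\Pc:\Prim(A)\longrightarrow \PPrim(A)
\]
are the \emph{symplectic cores}. Sets of ideals carry the Jacobson topology, and the set $\Prim_\Co(A)$ of cores carries the quotient topology from $\Prim(A)$. To a Poisson $A$-module $M$ we attach two subsets of $\Prim(A)$:
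\begin{align*}
\V(M)&:=\{I\mid \Ann_A(M)\subseteq I\},\\
\Supp(M)&:=\{I\mid \Ann_A(N)\subseteq I\text{ for some finitely generated $A$-submodule }N\subseteq M\}.
\end{align*}
The first is the \emph{singular support} of \cite{LT}, and we call the second the \emph{support}. A simple Poisson module need not be finitely generated over $A$, and its support is often much smaller than its singular support.

\subsection{Annihilators vs. symplectic cores}
The first theorem of \cite{LT} assumes that $\Spec(Z)$ is a smooth complex variety whose symplectic leaves are Zariski locally closed. It asserts that $\V(M)$ has a unique dense core when $M$ is simple, and that this identifies the space of annihilators with $\Prim_\Co(A)$. By \cite[Remark~6.2]{LT} the condition on the leaves may be relaxed to the \emph{Poisson Dixmier--M{\oe}glin equivalence} (PDME), which requires each Poisson primitive ideal of $Z$ to be a locally closed point in the space of prime Poisson ideals. The PDME fails in general \cite{BLLM}. Our main result is the following.

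\begin{FirstTheorem}
Let $Z$ be a finitely generated Poisson algebra over a field $\kk$, and let $A$ be a Poisson order over $Z$.
\begin{enumerate}
\item[(a)] The annihilators of simple Poisson $A$-modules are exactly the Poisson primitive ideals. For each simple Poisson $A$-module $M$ there is a unique symplectic core $\Co(M)$ which contains a nonempty open subset of $\Supp(M)$. The rule $\Ann_A(M)\mapsto\Co(M)$ is a bijection from the set of annihilators to $\Prim_\Co(A)$.
\item[(b)] Suppose that $\kk=\C$, or more generally that one of the following holds:
\begin{enumerate}
\item[(i)] $\kk$ has infinite transcendence degree over $\Q$;
\item[(ii)] $\kk$ has characteristic zero and $Z$ satisfies the PDME;
\item[(iii)] $\kk$ has positive characteristic.
\end{enumerate}
Then $\Co(M)$ is the unique core which is dense in $\V(M)$, the bijection in (a) is a homeomorphism, and the quotient map $\Prim(A)\to\Prim_\Co(A)$ is open.
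\end{enumerate}
\end{FirstTheorem}

Thus over $\C$ the scheme $\Spec(Z)$ may be singular or non-reduced, and its leaves may be arbitrary. Launois and Topley predicted in \cite[\S1.7]{LT} that smoothness could be dropped, with rational Cherednik algebras in mind. Those algebras are covered by Corollary~\ref{C:sra}.

Part (a) has a history already for $A=Z$, recounted in \cite[\S1.5]{LT}. Oh \cite{Oh} stated that Poisson primitive ideals are annihilators, with a proof that contains an error, and conjectured the converse. The converse was proved for polynomial algebras in \cite{OPS}. Over $\C$, Launois and Topley proved the first statement for regular affine algebras and the converse for affine algebras. Part (a) gives both for all finitely generated algebras over all fields.

Smoothness enters \cite{LT} through a PBW theorem, which shows that the enveloping algebra $A^e$ is faithfully flat over $A$. We observe that it suffices for $A$ to be a direct summand of $A^e$ as a right $A$-module, and that this always holds (Proposition~\ref{P:split}).

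\subsection{The support of a simple Poisson module}
In the other direction, \cite{LT} shows that annihilators are Poisson rational and that Poisson rational ideals are Poisson primitive. The second step chooses a point outside countably many subvarieties, so it is not available over a field such as $\overline{\Q}$. We find the required points inside the module itself.

\begin{SecondTheorem}
Let $\kk$, $Z$ and $A$ be as in the first theorem, and let $M$ be a simple Poisson $A$-module. There is a prime ideal $J$ of $A$ such that $\Supp(M)=\{I\in\Prim(A)\mid J\subseteq I\}$. Moreover there is $f\in Z$ with $f\notin J$ such that
\[
\Pc(I)=\Ann_A(M)\quad\text{for every prime ideal $I\supseteq J$ with $f\notin I$.}
\]
\end{SecondTheorem}

So a single hypersurface has to be removed from the support, even when the core itself is not locally closed. This also has consequences over $\C$; see Corollary~\ref{C:torsion}.

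\subsection{Simple modules induced from a point}
Problem (2) in \cite[\S6.4]{LT} asks, for several families of quantum algebras, for an explicit simple Poisson module attached to each core. We construct one for every Poisson order. In \S\ref{S:orders} we attach to $A$ a Lie algebra $L$, which is also a $Z$-module. In the setting of \cite{LT} it is the module of K\"ahler differentials of $Z$. For a maximal ideal $\m$ of $Z$, let $L(\m)$ be the stabiliser of $\m$ in $L$, and let $\g_\m:=L(\m)/\m L$ be the \emph{isotropy Lie algebra}. It is finite dimensional.

\begin{ThirdTheorem}
Suppose in addition that $\kk$ is algebraically closed of characteristic zero. Let $V$ be a simple $A$-module, $I=\Ann_A(V)$ and $\m=I\cap Z$. Then $V$ is canonically a $\g_\m$-module, and for each $\g_\m$-module $E$ the induced module
\[
M(I,E):=U(L)\otimes_{U(L(\m))}(V\otimes E)
\]
is a Poisson $A$-module. The assignment $E\mapsto M(I,E)$ gives a bijection from isomorphism classes of simple $\g_\m$-modules to isomorphism classes of simple Poisson $A$-modules with support $\{I\}$. Each of these simple modules has annihilator $\Pc(I)$.
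\end{ThirdTheorem}

Here $U(\cdot)$ is the ordinary enveloping algebra of a Lie algebra over $\kk$. Over $\C$, the trivial module $E=\C$ gives a canonical simple Poisson module whose singular support is the closure of the core of $I$.

\subsection{Structure of the paper}
Section~\ref{S:prelim} contains the definitions and some standard facts on prime ideals. In \S\ref{S:env} we split the enveloping algebra and prove two lemmas on the local structure of modules. These are used in \S\ref{S:ann} to compare Poisson primitive ideals with annihilators, and to prove the second and third theorems. The closures of the cores are computed in \S\ref{S:closures}. In \S\ref{S:final} we deduce the first theorem and give applications.

\subsection{Related results and the remaining case}
Several of our tools come from elsewhere. The right action behind Proposition~\ref{P:split} is, for $A=Z$, the one which defines Poisson homology \cite{Hu}. Lemma~\ref{L:kashiwara} is a form of the calculation behind Kashiwara's equivalence for $\mathcal D$-modules. See \cite{AW} for Lie algebroids, and \cite{Bl} for the related irreducibility criterion for induced representations. Our use of generic freeness goes back to Quillen \cite{Qu}. The link between simple modules and cores of maximal ideals has a precedent for a single derivation in the work of Goodearl and Warfield \cite{GW}. When $A=Z$, the ideal $\m$ is Poisson and $E$ is finite dimensional, the third theorem reduces to Jordan's classification \cite{Jo}.

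For $A=Z$, the density of a core in the zero set of its Poisson primitive ideal is known over $\C$ \cite[Lemma~3.5]{BG}. It is known over every uncountable field of characteristic zero by an argument of Bell \cite[Lemma~2.5]{GY}. Under the PDME, the topology on $\PPrim(Z)$ was compared with the quotient topology in \cite[Theorem~1.5]{Go}. In \S\ref{S:closures} we extend the density statement to orders and to some countable fields.

One case of part (b) is not settled here: $\kk$ has finite transcendence degree over $\Q$ and the PDME fails. We formulate it as a problem in \S\ref{S:apps}.

\section{Preliminaries}
\label{S:prelim}

\subsection{Notation and conventions}
The field $\kk$ is arbitrary unless we say otherwise, and unadorned tensor products are over $\kk$. Ideals are two-sided and modules are left modules unless specified. Throughout, $Z$ is a finitely generated commutative $\kk$-algebra, and $A$ is an associative unital $Z$-algebra which is finitely generated as a $Z$-module. In particular $A$ is noetherian and the image of $Z$ is central. The map $Z\to A$ need not be injective. We suppress it from the notation and write $K\cap Z$ for the preimage of an ideal $K$. We set
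\[
V(K):=\{I\in\Prim(A)\mid K\subseteq I\},\qquad M[K]:=\{m\in M\mid Km=0\}.
\]

\subsection{Poisson orders and their modules}
\label{S:orders}
Let $Z$ be a Poisson algebra. Following \cite[\S2.1]{BG}, we call $A$ a \emph{Poisson order} over $Z$ if it is equipped with a $\kk$-linear map $H:Z\to\Der_\kk(A)$ such that $H(x)y=\{x,y\}$ in $A$ for all $x,y\in Z$. We call the order \emph{strict} if moreover
\begin{equation}
\label{e:strict}
H(xy)=xH(y)+yH(x),\qquad H(\{x,y\})=[H(x),H(y)].
\end{equation}

Let $\Omega=\Omega_{Z/\kk}$. By \cite{Hu} it is a Lie--Rinehart algebra. That is, it is a Lie algebra with $[dx,dy]=d\{x,y\}$, it acts on $Z$ by the derivations $(x\,dy)(z)=x\{y,z\}$, and
\begin{equation}
\label{e:LR}
[\xi,z\eta]=z[\xi,\eta]+\xi(z)\eta
\end{equation}
for $\xi,\eta\in\Omega$ and $z\in Z$. Consider the pairs $(\omega,D)\in\Omega\oplus\Der_\kk(A)$ such that $D(z)=\omega(z)$ in $A$ for all $z\in Z$. Under componentwise operations they form a $Z$-module and a Lie algebra satisfying \eqref{e:LR}. We define $L$ to be the smallest $Z$-submodule which is closed under the bracket and contains the pairs $(dz,H(z))$ for all $z\in Z$. It acts on $Z$ through the first component and on $A$ through the second.

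Evaluation on algebra generators embeds $\Der_\kk(A)$ in a finite direct sum of copies of $A$. Hence $L$ is a finitely generated $Z$-module.

A \emph{Poisson $A$-module} is an $A$-module $M$ with a $\kk$-linear map $\nabla:L\to\End_\kk(M)$ such that
\begin{equation}
\label{e:rels}
\nabla(z\xi)=z\nabla(\xi),\qquad [\nabla(\xi),a]=\xi(a),\qquad [\nabla(\xi),\nabla(\eta)]=\nabla([\xi,\eta])
\end{equation}
for all $z\in Z$, $a\in A$ and $\xi,\eta\in L$. In \cite[\S2.2]{LT} one asks instead for a linear map $\nabla':Z\to\End_\kk(M)$ with
\[
\nabla'(xy)=x\nabla'(y)+y\nabla'(x),\qquad[\nabla'(x),a]=H(x)a,\qquad[\nabla'(x),\nabla'(y)]=\nabla'(\{x,y\}).
\]

\begin{Lemma}
If $A$ is strict, then $L\cong\Omega$ and the two notions of Poisson module agree, via $\nabla'(z)=\nabla(dz)$.
\end{Lemma}
\begin{proof}
The first identity in \eqref{e:strict} gives a $Z$-linear map $h:\Omega\to\Der_\kk(A)$ with $h(dz)=H(z)$. By \eqref{e:LR} the expression $h[\omega,\omega']-[h\omega,h\omega']$ is $Z$-bilinear. It vanishes on exact forms by the second identity, so it is zero. Hence $L$ is the graph of $h$. The same argument shows that a map $\nabla'$ as above extends uniquely to a map $\nabla$ on $\Omega$ satisfying \eqref{e:rels}. The converse is clear.
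\end{proof}

\begin{Remark}
Only the first identity of \eqref{e:strict} is listed in \cite[\S2.2]{LT}. The second is used there when $A$ is regarded as a Poisson module over itself, so we read it as part of their hypotheses. It is needed for their category. Indeed, let $Z=\C[x,y]$ with the zero bracket, $A=\Mat_2(Z)$ and $H(z)=\frac{\partial z}{\partial x}\ad(e_{12})+\frac{\partial z}{\partial y}\ad(e_{21})$. Then $[\nabla'(x),\nabla'(y)]=0$ forces $[H(x),H(y)]e_{12}=2e_{12}$ to act as zero, so the only module in their sense is $0$.
\end{Remark}

\subsection{Prime ideals and Poisson cores}
An ideal of $A$ or $Z$ is \emph{Poisson} if it is stable under the Hamiltonian derivations. This is the same as being $L$-stable, because the stabiliser of an ideal is a Lie subalgebra and a $Z$-submodule. By the Leibniz rule,
\[
\Pc(K)=\{a\mid H(z_1)\cdots H(z_n)a\in K\text{ for all $n\geq0$ and all }z_i\in Z\}.
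\]
Hence $\Pc$ commutes with intersections, and $\Pc(K)\cap Z=\Pc(K\cap Z)$. The closed subsets of $\PPrim(A)$ are the sets $\{P\mid K\subseteq P\}$ with $K$ an ideal, and $K$ may be replaced by the Poisson ideal it generates. For $P\in\PPrim(A)$ we write $\Co_P:=\{I\in\Prim(A)\mid\Pc(I)=P\}$.

The following facts are standard.

\begin{Lemma}
\label{L:primes}
Let $J$ be a prime ideal of $A$, and let $\p$ be the prime ideal $J\cap Z$.
\begin{enumerate}
\item[(i)] If $K\supsetneq J$ is an ideal, then $K\cap Z\supsetneq\p$.
\item[(ii)] $J$ is primitive if and only if $\p$ is maximal, and then $A/J$ is finite dimensional and simple.
\item[(iii)] Every maximal ideal of $Z$ containing $\p$ has the form $I\cap Z$ with $I\in V(J)$. The intersection of the ideals in $V(J)$ is $J$, and $V(J)$ is irreducible.
\item[(iv)] If $\chr\kk=0$, then the largest ideal inside $J$ which is stable under a given set of derivations is prime.
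\end{enumerate}
\end{Lemma}
\begin{proof}
The ring $A/J$ embeds in $(A/J)\otimes_Z\Frac(Z/\p)$, which is prime and finite dimensional over a field, hence simple. This gives (i). A simple $A$-module is finitely generated over $Z$, so by Nakayama's lemma it is killed by a maximal ideal of $Z$. With the Nullstellensatz this gives (ii). The first claim of (iii) is Nakayama's lemma for the faithful $Z/\p$-module $A/J$, and the others follow from it, from (i) and from the Nullstellensatz. Part (iv) is \cite[Lemma~3.3.2]{Di}.
\end{proof}

\section{The enveloping algebra and its modules}
\label{S:env}

\subsection{A splitting of the enveloping algebra}
Let $A^e$ be the algebra generated by $A$ and by symbols $\nabla(\xi)$, depending $\kk$-linearly on $\xi\in L$, subject to the relations of $A$ and to \eqref{e:rels}. Its modules are the Poisson $A$-modules. For strict orders it is the enveloping algebra of \cite[\S3.1]{LT}.

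\begin{Lemma}
\label{L:div}
There is a $\kk$-linear map $\dv:L\to Z$ such that
\[
\dv(z\xi)=z\dv(\xi)+\xi(z),\qquad \dv[\xi,\eta]=\xi(\dv\eta)-\eta(\dv\xi).
\]
\end{Lemma}
\begin{proof}
It suffices to construct such a map on $\Omega$ and to compose it with the projection $L\to\Omega$. The module $\Omega$ is the quotient of $Z\otimes Z$ by the span of the elements $x\otimes yz-xy\otimes z-xz\otimes y$. Since
\[
\{yz,x\}-\{z,xy\}-\{y,xz\}=-x\{z,y\}-x\{y,z\}=0,
\]
the rule $\dv(x\,dy):=\{y,x\}$ is well defined. The first identity is the Leibniz rule. Put $c(\xi,\eta)=\dv[\xi,\eta]-\xi(\dv\eta)+\eta(\dv\xi)$. The first identity and \eqref{e:LR} give
\[
c(\xi,z\eta)-z\,c(\xi,\eta)=[\xi,\eta](z)+\eta(\xi(z))-\xi(\eta(z))=0 .
\]
As $c$ is skew, it is $Z$-bilinear. It vanishes on exact forms, so $c=0$.
\end{proof}

Set $\partial(\xi):=\nabla(\xi)+\dv(\xi)$. By Lemma~\ref{L:div}, the relations \eqref{e:rels} are equivalent to
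\begin{equation}
\label{e:rels2}
\partial(z\xi)=\partial(\xi)z,\qquad[\partial(\xi),a]=\xi(a),\qquad[\partial(\xi),\partial(\eta)]=\partial([\xi,\eta]).
\end{equation}
In this second presentation of $A^e$, the coefficient $z$ has moved to the right.

\begin{Proposition}
\label{P:split}
The map $A\to A^e$ has a left inverse $\varepsilon:A^e\to A$ which is a homomorphism of right $A$-modules. Consequently $A^e\mathfrak l\cap A=\mathfrak l$ for every left ideal $\mathfrak l$ of $A$.
\end{Proposition}
\begin{proof}
For $a,b\in A$ and $\xi\in L$ put $b\cdot a:=ba$ and $b\cdot\partial(\xi):=-\xi(b)$. Then
\begin{align*}
b\cdot\partial(z\xi)&=-\xi(b)z=(b\cdot\partial(\xi))\cdot z,\\
(b\cdot\partial(\xi))\cdot a-(b\cdot a)\cdot\partial(\xi)&=-\xi(b)a+\xi(ba)=b\cdot\xi(a),\\
(b\cdot\partial(\xi))\cdot\partial(\eta)-(b\cdot\partial(\eta))\cdot\partial(\xi)&=\eta(\xi(b))-\xi(\eta(b))=b\cdot\partial([\xi,\eta]).
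\end{align*}
By \eqref{e:rels2} this makes $A$ a right $A^e$-module. Take $\varepsilon(u):=1\cdot u$. If $a\in A^e\mathfrak l\cap A$, then $a=\varepsilon(a)\in\varepsilon(A^e)\mathfrak l=\mathfrak l$.
\end{proof}

\begin{Lemma}
\label{L:ann}
If a Poisson module $M$ is generated by an $A$-submodule $N$, then $\Ann_A(M)=\Pc(\Ann_A(N))$.
\end{Lemma}
\begin{proof}
The relation $[\nabla(\xi),a]=\xi(a)$ shows that $\Ann_A(M)$ is a Poisson ideal, so it lies in $Q:=\Pc(\Ann_A(N))$. The same relation shows that $M[Q]$ is a Poisson submodule. It contains $N$, so it equals $M$.
\end{proof}

\subsection{Localisation and a lemma of Kashiwara type}
We shall need to localise $L$ and to pass to subalgebras of it. Call $(Z,A,L)$ a \emph{triple} if $L$ is a Lie algebra and a finitely generated $Z$-module, acting on $Z$ and on $A$ by derivations, such that the actions are $Z$-linear in $L$, are compatible with $Z\to A$, and satisfy \eqref{e:LR}. Modules over a triple are defined by \eqref{e:rels}.

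For $g\in Z$, the localisations $(Z_g,A_g,L_g)$ form a triple, and a module $M$ gives a module $M_g$, by the usual formulas
\[
[s\xi,t\eta]=st[\xi,\eta]+s\xi(t)\eta-t\eta(s)\xi,\qquad \nabla(s\xi)(tm)=s\xi(t)m+st\nabla(\xi)m\qquad(s,t\in Z_g).
\]
If $M$ is simple and $g$ acts injectively on it, then $M_g$ is simple. Indeed a nonzero submodule of $M_g$ meets $M$, and so contains $M$.

For an ideal $\p$ of $Z$ put $L(\p):=\{\xi\in L\mid\xi(\p)\subseteq\p\}$. Then $(Z,A,L(\p))$ is a triple, and $M[\p]$ is a module over it. A \emph{frame} for $\p$ consists of elements $x_1,\dots,x_c\in\p$ and $\xi_1,\dots,\xi_c\in L$, with $c\geq0$, such that
\[
\xi_i(x_j)\equiv\delta_{ij}\pmod\p,\qquad L=L(\p)+Z\xi_1+\dots+Z\xi_c .
\]

\begin{Lemma}
\label{L:kashiwara}
Suppose that $\chr\kk=0$. Let $M$ be a module over a triple $(Z,A,L)$, and let $\p$ be an ideal of $Z$ which has a frame. Suppose that $M$ is generated by a subspace $N\subseteq M[\p]$ which is stable under $A$ and $\nabla(L(\p))$. Then $M[\p]=N$, and every nonzero $Z$-submodule of $M$ has nonzero intersection with $N$.
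\end{Lemma}
\begin{proof}
Put $G_{-1}=0$, $G_0=N$ and $G_d=G_{d-1}+\sum_{\xi\in L}\nabla(\xi)G_{d-1}$ for $d\geq1$. These are $A$-submodules with union $M$. On $\gr M=\bigoplus_dG_d/G_{d-1}$, the operator $\nabla(\xi)$ induces an operator $\sigma(\xi)$ of degree one. By \eqref{e:rels} these operators commute with each other and with $A$, and $\sigma(z\xi)=z\sigma(\xi)$. They generate $\gr M$ from $N$.

If $\xi\in L(\p)$, then $\sigma(\xi)$ kills $N$, and so $\sigma(\xi)=0$. Writing $\theta^\alpha=\nabla(\xi_1)^{\alpha_1}\cdots\nabla(\xi_c)^{\alpha_c}$, we deduce that $G_d=\sum_{|\alpha|\leq d}\theta^\alpha N$.

Likewise $\p$ kills $\gr M$. Therefore $x_jG_d\subseteq G_{d-1}$, and $x_j$ induces an operator $\tau_j$ of degree $-1$ on $\gr M$. The commutator $[\sigma(\xi_i),\tau_j]$ is the action of $\xi_i(x_j)$ on $\gr M$, which is $\delta_{ij}$. Since $\tau_jN=0$, the operator $\tau_j$ acts on the monomials $\sigma(\xi_1)^{\alpha_1}\cdots\sigma(\xi_c)^{\alpha_c}n$ as minus the $j$th partial derivative. Hence for $n_\alpha\in N$ and $|\beta|=d$ we have
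\begin{equation}
\label{e:lower}
x^\beta\sum_{|\alpha|\leq d}\theta^\alpha n_\alpha=(-1)^d\beta!\,n_\beta .
\end{equation}
Write a nonzero $m\in M$ as $\sum_{|\alpha|\leq d}\theta^\alpha n_\alpha$ with $d$ minimal. By \eqref{e:lower}, some $x^\beta m$ with $|\beta|=d$ is a nonzero element of $N$. This proves the second claim. If $\p m=0$ then it forces $d=0$, which proves the first.
\end{proof}

\subsection{A consequence of generic freeness}
We use Grothendieck's generic freeness lemma \cite[Theorem~14.4]{Ei}: if $R$ is a commutative noetherian domain and $F$ is a finitely generated $R[t_1,\dots,t_r]$-module, then $F_h$ is free over $R_h$ for some nonzero $h\in R$.

\begin{Lemma}
\label{L:free}
Let $N$ be a simple module over a triple $(Z,A,L)$. Suppose that $N$ is killed by a prime ideal $\p$ of $Z$ and is torsion-free over $Z/\p$. Then there is $h\in Z\setminus\p$ such that, for every $L$-stable ideal $Q\not\subseteq\p$ of $Z$, the ideal $Q+\p$ contains a power of $h$.
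\end{Lemma}
\begin{proof}
Put $R=Z/\p$ and choose $0\neq n\in N$. Filter $N$ as in the previous proof, starting from $G_0=An$. Let $\eta_1,\dots,\eta_r$ generate $L$ over $Z$. Since $An$ is a finitely generated $R$-module, $\gr N$ is finitely generated over $R[t_1,\dots,t_r]$, where $t_i$ acts as $\sigma(\eta_i)$. Choose $h\in Z\setminus\p$ such that $(\gr N)_h$ is free over $R_h$. Its graded components are projective, so the filtration of $N_h$ splits, and $N_h\cong(\gr N)_h$ is free. It is nonzero because $N$ is torsion-free.

For $Q$ as in the statement, $QN$ is a nonzero submodule of $N$. Hence $QN_h=N_h$, and freeness gives $QR_h=R_h$.
\end{proof}

\section{Annihilators of simple modules vs. Poisson primitive ideals}
\label{S:ann}
From now on $A$ is a Poisson order over $Z$, and $L$ is as in \S\ref{S:orders}.

\subsection{Every Poisson primitive ideal is an annihilator}
The next proof follows that of \cite[Theorem~4.2]{LT}, with Proposition~\ref{P:split} in place of the PBW theorem.

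\begin{Theorem}
\label{T:exists}
For every $I\in\Prim(A)$ there is a simple Poisson $A$-module with annihilator $\Pc(I)$.
\end{Theorem}
\begin{proof}
Write $I=\Ann_A(A/\mathfrak l)$ with $\mathfrak l$ a maximal left ideal. By Proposition~\ref{P:split} the left ideal $A^e\mathfrak l$ is proper, so it lies in a maximal left ideal $\mathfrak l'$ of $A^e$. Then $\mathfrak l'\cap A=\mathfrak l$. The simple module $A^e/\mathfrak l'$ therefore contains $A/\mathfrak l$ and is generated by it. Now apply Lemma~\ref{L:ann}.
\end{proof}

\begin{Remark}
No finiteness assumption was used here, so the theorem holds for an arbitrary Poisson algebra $A=Z$ over any field. The converse does require some finiteness, by an example of Oh \cite[Remark~4.5]{LT}.
\end{Remark}

\subsection{Every annihilator is Poisson primitive}
The following lemma is a version for $A$ of \cite[Lemma~4.3]{LT}, which concerns associated primes in $Z$.

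\begin{Lemma}
\label{L:assoc}
Let $M$ be a nonzero Poisson $A$-module, and let $J$ be maximal among the annihilators of nonzero $A$-submodules of $M$. Then $J$ is prime, and $\bigcup_nM[J^n]$ is a nonzero Poisson submodule. If $M$ is simple, then:
\begin{enumerate}
\item[(i)] $\Ann_A(M)=\Pc(J)$ and $\Supp(M)=V(J)$;
\item[(ii)] every $z\in Z$ with $z\notin J$ acts injectively on $M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $J=\Ann_A(N)$ with $N\neq0$. By maximality we may take $N$ cyclic. Suppose that $K_1,K_2\supsetneq J$ are ideals with $K_1K_2\subseteq J$. Then $K_2N$ is a nonzero submodule killed by $K_1$, contrary to maximality. So $J$ is prime. Since $\xi(J^{n+1})\subseteq J^n$, we have $\nabla(\xi)M[J^n]\subseteq M[J^{n+1}]$. Hence the union is a Poisson submodule, and it contains $N$.

Let $M$ be simple. Then every finitely generated $A$-submodule of $M$ is killed by a power of $J$. Together with $J=\Ann_A(N)$ and Lemma~\ref{L:ann}, this gives (i). If $zm=0$ with $m\neq0$, choose $n\geq0$ with $J^nm\neq0=J^{n+1}m$, where $J^0=A$. Then $J+Az$ kills the nonzero submodule $J^nm$, and so $z\in J$.
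\end{proof}

\begin{proof}[Proof of the second theorem]
Let $J$ be as in Lemma~\ref{L:assoc}. Put $\p=J\cap Z$ and $P=\Ann_A(M)=\Pc(J)$. It remains to find $f$.

Assume first that $\chr\kk=0$. We begin by producing a frame. Let $\eta_1,\dots,\eta_r$ generate $L$, let $x_1,\dots,x_s$ generate $\p$, and let $c$ be the rank of the matrix $(\eta_i(x_j))$ over $\Frac(Z/\p)$. After renumbering, its upper left $c\times c$ minor $g\in Z$ does not lie in $\p$. (If $c=0$, take $g=1$.) There are $Z_g$-linear combinations $\xi_1,\dots,\xi_c$ of $\eta_1,\dots,\eta_c$ with $\xi_i(x_j)=\delta_{ij}$ for $i,j\leq c$. The vectors $(\xi_i(x_j))_{j\leq s}$ then form a basis of the row space over $\Frac(Z/\p)$.

For $\eta\in L_g$ put $\eta'=\eta-\sum_{i\leq c}\eta(x_i)\xi_i$. Modulo $\p_g$, the vector $(\eta'(x_j))_{j\leq s}$ lies in the row space and its first $c$ entries vanish, so it is zero. Thus $\eta'\in L_g(\p_g)$, and $x_1,\dots,x_c,\xi_1,\dots,\xi_c$ is a frame for $\p_g$.

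By Lemma~\ref{L:assoc}(ii), the module $M_g$ is simple, and $N:=M_g[\p_g]$ is nonzero and torsion-free over $Z_g/\p_g$. Regard $N$ as a module over the triple $(Z_g,A_g,L_g(\p_g))$. A nonzero submodule of $N$ generates $M_g$, so by Lemma~\ref{L:kashiwara} it equals $N$. Hence $N$ is simple, and Lemma~\ref{L:free} applies to it. We may take the resulting element $h$ in $Z\setminus\p$. A Poisson ideal of $Z$ localises to an $L_g$-stable ideal, so $f:=gh\notin\p$ has the following property:
\begin{equation}
\label{e:f}
\text{if $Q\not\subseteq\p$ is a Poisson ideal of $Z$, then $Q+\p$ contains a power of $f$.}
\end{equation}

Now let $I\supseteq J$ be prime with $f\notin I$, and put $Q=\Pc(I)\cap Z$. The ideal $Q+\p$ lies in the prime $I\cap Z$, so \eqref{e:f} forces $Q\subseteq\p$. Therefore $Q\subseteq\Pc(\p)=P\cap Z$. On the other hand $P\subseteq\Pc(I)$, and $P$ is prime by Lemma~\ref{L:primes}(iv). Part (i) of that lemma gives $\Pc(I)=P$.

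Finally assume that $\chr\kk=p>0$. Let $Z'\subseteq Z$ be the $\kk$-subalgebra generated by the $p$th powers. It is finitely generated, $Z$ is finite over it, and $L$ kills it. So $(Z',A,L)$ is a triple in which every ideal of $Z'$ is $L$-stable. The prime $\p'=J\cap Z'$ maps into $\Pc(J)$, so it kills $M$. Moreover $M$ is torsion-free over $Z'/\p'$ by Lemma~\ref{L:assoc}(ii). By Lemma~\ref{L:free} some $(Z'/\p')_h$ is a field, and this field is finite over $\kk$ by the Nullstellensatz. Hence $A/J$ is finite dimensional, $J$ is maximal, and we can take $f=1$.
\end{proof}

\begin{Corollary}
\label{C:equal}
The set of annihilators of simple Poisson $A$-modules is $\PPrim(A)$.
\end{Corollary}
\begin{proof}
One inclusion is Theorem~\ref{T:exists}. For the other, take $J$ and $f$ as in the second theorem. By Lemma~\ref{L:primes}(iii), some primitive ideal contains $J$ and does not contain $f$.
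\end{proof}

\subsection{The simple modules supported at a point}
In this subsection $\kk$ is algebraically closed of characteristic zero, and $V$, $I$, $\m$ are as in the third theorem. Thus $Z=\kk\oplus\m$ and $A/I=\End_\kk(V)$. By \eqref{e:LR}, $\m L$ is a Lie ideal of $L(\m)$, and it has finite codimension in $L$.

The action on $Z$ embeds $L/L(\m)$ in $(\m/\m^2)^*$. The image is spanned by the values at $\m$ of the Hamiltonian vector fields, so its dimension $c$ is the rank of the Poisson bracket at $\m$. Lifting a basis of $L/L(\m)$ to $\xi_1,\dots,\xi_c\in L$ and choosing dual elements of $\m$, we obtain a frame for $\m$.

The largest $L(\m)$-stable ideal inside $I$ contains $\m A$, so it equals $I$ by Lemma~\ref{L:primes}(iv) and (i). Hence $L(\m)$ acts on $\End_\kk(V)$ by derivations, and $\m L$ acts by zero. Since $\ad:\mathfrak{sl}(V)\to\Der_\kk(\End_\kk(V))$ is an isomorphism, there is a unique Lie homomorphism $\rho:\g_\m\to\mathfrak{sl}(V)$ with $[\rho(\xi),a]=\xi(a)$ on $V$. This is the canonical action in the third theorem.

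\begin{proof}[Proof of the third theorem]
Let $S$ be the smash product $A\#U(L)$. It is generated by $A$ and the symbols $\partial(\xi)$, subject to the last two relations in \eqref{e:rels2}, and multiplication identifies it with $U(L)\otimes A$ as a vector space. The algebra $A^e$ is the quotient of $S$ by the ideal generated by the elements
\[
r(z,\xi):=\partial(z\xi)-\partial(\xi)z .
\]
Let $S'=A\#U(L(\m))\subseteq S$. The space $N=V\otimes E$ is an $S'$-module, with $A$ acting on the first factor and $L(\m)$ acting diagonally. By the PBW theorem for Lie algebras,
\[
S\otimes_{S'}N=\bigoplus_\alpha\partial(\xi_1)^{\alpha_1}\cdots\partial(\xi_c)^{\alpha_c}\otimes N=M(I,E).
\]
So $M(I,E)$ is an $S$-module which contains $N$ and is generated by it. In $S$ we have
\[
[a,r(z,\xi)]=0,\qquad[\partial(\eta),r(z,\xi)]=r(z,[\eta,\xi])+r(\eta(z),\xi).
\]
Therefore the common kernel of the elements $r(z,\xi)$ is an $S$-submodule of $M(I,E)$. It contains $N$: we have $r(1,\xi)=0$, and for $z\in\m$ both $z$ and $\partial(z\xi)$ kill $N$. Hence $M(I,E)$ is an $A^e$-module.

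The operators $\nabla(\xi)$ and $\partial(\xi)$ differ by an element of $Z$, so Lemma~\ref{L:kashiwara} applies to $N\subseteq M(I,E)$. It shows that $M(I,E)[\m]=N$, and that each nonzero Poisson submodule meets $N$ in a nonzero $S'$-submodule. The $S'$-submodules of $N$ are the spaces $V\otimes E'$ with $E'$ a $\g_\m$-submodule of $E$. Hence $M(I,E)$ is simple when $E$ is. Its support is then $\{I\}$ and its annihilator is $\Pc(I)$, by Lemma~\ref{L:assoc} with $J=I$.

Conversely, let $M$ be simple with support $\{I\}$. The ideal $J$ of Lemma~\ref{L:assoc} is then $I$, so $M[I]\neq0$. We have $M[I]=V\otimes E$ with $E=\Hom_A(V,M)$. This space is stable under $\partial(L(\m))$, and it is killed by $\partial(\m L)$ because of the first relation in \eqref{e:rels2}. The operators $\partial(\xi)-\rho(\xi)\otimes1$, for $\xi\in L(\m)$, commute with $A$ and so with $\rho(\g_\m)\otimes1$. They therefore define a representation of $\g_\m$ on $E$, for which $\partial$ is the diagonal action.

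If $E'\subseteq E$ is a nonzero submodule, then $V\otimes E'$ generates $M$. Lemma~\ref{L:kashiwara} gives $V\otimes E'=M[\m]\supseteq M[I]$, so $E$ is simple. The inclusion $V\otimes E\subseteq M$ induces a nonzero homomorphism $M(I,E)\to M$ between simple modules, which is an isomorphism. Finally, applying this construction to $M(I,E)$ returns $E$, because $M(I,E)[I]=N$. So the two constructions are mutually inverse.
\end{proof}

\begin{Remark}
As a vector space, $M(I,E)\cong\kk[t_1,\dots,t_c]\otimes V\otimes E$. For $A=Z=\kk[\g^*]$ and a point $\chi\in\g^*$, the isotropy algebra is the stabiliser $\g_\chi$, and the module is $U(\g)\otimes_{U(\g_\chi)}E$.
\end{Remark}

\section{The closure of a symplectic core}
\label{S:closures}

\subsection{Characteristic zero}
We first treat $Z$, by descending to a finitely generated field. The minimal length argument in the proof is standard; compare \cite[Lemma~4.1]{LWW}.

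\begin{Lemma}
\label{L:denseZ}
Assume condition (i) or (ii) of the first theorem. Let $\m$ be a maximal ideal of $Z$ and let $f\in Z\setminus\Pc(\m)$. Then there is a maximal ideal $\n$ with $\Pc(\n)=\Pc(\m)$ and $f\notin\n$.
\end{Lemma}
\begin{proof}
After factoring out $\Pc(\m)$, we may assume that $Z$ is a domain and $\Pc(\m)=0$. Under condition (ii), some nonzero $g\in Z$ lies in every nonzero prime Poisson ideal. Any maximal ideal not containing $fg$ will then do, since its Poisson core is prime.

Assume condition (i). Choose a finite presentation of $Z$. Let $\kk_0$ be a finitely generated subfield of $\kk$ over which the relations, the brackets of the generators, the element $f$ and a finite generating set of $\m$ are all defined. Then $Z=\kk\otimes_{\kk_0}B$ for a finitely generated Poisson $\kk_0$-subalgebra $B$ containing $f$, and $\m=\kk\otimes_{\kk_0}\m_0$ with $\m_0=\m\cap B$. In particular $B/\m_0$ is a finite field extension of $\kk_0$. Let $F=\Frac(B)$, and let $C$ be the subfield $\{u\in F\mid\{B,u\}=0\}$.

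For $u\in C$, the set $\{b\in B\mid bu\in B\}$ is a nonzero Poisson ideal of $B$. It generates a nonzero Poisson ideal of $Z$, so it is not contained in $\m_0$. Thus the field $C$ lies in the local ring $B_{\m_0}$. It therefore embeds in $B/\m_0$, and is finite over $\kk_0$. Now $\kk\otimes_{\kk_0}F$ is a localisation of $Z$, hence a domain. Its subring $\kk\otimes_{\kk_0}C$ is finite dimensional over $\kk$, and so it is a field.

We claim that every nonzero Poisson ideal $Q$ of $Z$ meets $B\setminus\{0\}$. The extension of $Q$ to $\kk\otimes_{\kk_0}F$ is stable under $\{B,\cdot\}$. Fix a $\kk_0$-basis $(e_i)$ of $\kk$, and choose a nonzero element $q=\sum e_i\otimes u_i$ of the extended ideal with as few nonzero $u_i$ as possible. We may assume that one $u_i$ equals $1$. For $b\in B$ the element $\{b,q\}$ has fewer nonzero terms, so it vanishes. Thus $q\in\kk\otimes_{\kk_0}C$ is a unit, and the claim follows.

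The algebraic closure $\overline\kk$ has infinite transcendence degree over $\kk_0$, so there is a $\kk_0$-embedding $F\to\overline\kk$. It induces a $\kk$-algebra map $Z\to\overline\kk$, whose kernel $\n$ is a maximal ideal with $\n\cap B=0$. Hence $f\notin\n$, and $\Pc(\n)=0$ by the claim.
\end{proof}

\begin{Proposition}
\label{P:dense}
Assume condition (i) or (ii) of the first theorem. Then $\bigcap_{I\in\Co_P}I=P$ for every $P\in\PPrim(A)$.
\end{Proposition}
\begin{proof}
The ideal $P$ is prime, and $P\cap Z$ is the Poisson core of a maximal ideal of $Z$. If the intersection were larger than $P$, then by Lemma~\ref{L:primes}(i) it would contain some $f\in Z$ with $f\notin P$. Lemma~\ref{L:denseZ} gives a maximal ideal $\n$ with $\Pc(\n)=P\cap Z$ and $f\notin\n$. By Lemma~\ref{L:primes}(iii) there is $I\in V(P)$ with $I\cap Z=\n$. Then $P\subseteq\Pc(I)$, and these two ideals have the same contraction to $Z$, so they are equal. Thus $I\in\Co_P$ and $f\notin I$, a contradiction.
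\end{proof}

\subsection{Positive characteristic}
Here Poisson primitive ideals need not be prime, but the cores turn out to be points.

\begin{Proposition}
\label{P:charp}
Suppose that $\chr\kk=p>0$. For every prime ideal $J$ of $A$, some power of $J$ lies in $\Pc(J)$. Consequently $V(\Pc(I))=\{I\}$ for $I\in\Prim(A)$, and $\Pc:\Prim(A)\to\PPrim(A)$ is a closed bijection.
\end{Proposition}
\begin{proof}
Put $P=\Pc(J)$. The quotient $A/P$ is a Poisson module, with $\nabla(\xi)$ acting as $\xi$. Lemma~\ref{L:assoc} gives a prime $J'\supseteq P$ such that
\[
T:=\{a\in A\mid (J')^na\subseteq P\text{ for some }n\}
\]
is $L$-stable and strictly contains $P$. It is a two-sided ideal, so $T\not\subseteq J$. Since $A$ is noetherian, $(J')^nT\subseteq P$ for some $n$. The ideal $T':=\{a\in A\mid aT\subseteq P\}$ is Poisson. It lies in $J$ because $J$ is prime and $T\not\subseteq J$. Hence $(J')^n\subseteq T'\subseteq P$, and in particular $J'\subseteq J$. If $z\in J\cap Z$, then $z^p\in P\subseteq J'$, so $z\in J'$. By Lemma~\ref{L:primes}(i) we get $J'=J$, which proves the first assertion.

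Primitive ideals are maximal, so $V(\Pc(I))=\{I\}$ and $\Pc$ is bijective. A nonempty closed subset of $\Prim(A)$ has the form $V(K)$ with $K$ a finite intersection of primes. As $\Pc$ commutes with intersections, a power of $K$ lies in $\Pc(K)$. So $K\subseteq I$ if and only if $\Pc(K)\subseteq\Pc(I)$, and the image of $V(K)$ is closed.
\end{proof}

\section{Proof of the first theorem and applications}
\label{S:final}

\subsection{The bijection}
The first assertion of (a) is Corollary~\ref{C:equal}. Let $M$ be simple with annihilator $P$, and take $J$ and $f$ as in the second theorem. The core $\Co_P$ contains $\{I\in V(J)\mid f\notin I\}$, which is a nonempty open subset of $\Supp(M)=V(J)$. This space is irreducible and distinct cores are disjoint, so no other core contains a nonempty open subset of it. Thus $\Co(M)=\Co_P$. By the definition of the cores, $P\mapsto\Co_P$ is a bijection $\PPrim(A)\to\Prim_\Co(A)$. This proves (a).

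\subsection{The homeomorphism}
Assume one of the conditions in (b). By Propositions~\ref{P:dense} and~\ref{P:charp}, the closure of $\Co_P$ is $V(P)$ for every $P\in\PPrim(A)$. This set determines $P$, since $P=\bigcap_{I\in V(P)}\Pc(I)$. Hence $\Co(M)$ is the unique core which is dense in $\V(M)$.

For a Poisson ideal $Q$, the preimage of $\{P\mid Q\subseteq P\}$ under $\Pc:\Prim(A)\to\PPrim(A)$ is $V(Q)$. So $\Pc$ is continuous. It is also open. In positive characteristic this follows from Proposition~\ref{P:charp}. In characteristic zero, Proposition~\ref{P:dense} shows that for any ideal $K$ the core $\Co_P$ meets the complement of $V(K)$ if and only if $K\not\subseteq P$. The image of this complement is therefore open.

A continuous open surjection is a quotient map. Hence $\Pc$ induces a homeomorphism $\Prim_\Co(A)\to\PPrim(A)$, which is inverse to the bijection in (a), and the map $\Prim(A)\to\Prim_\Co(A)$ is open. This completes the proof of the first theorem.\qed

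\subsection{Applications and an open problem}
\label{S:apps}
Let $\mathsf H=\mathsf H_{0,\mathbf c}$ be a complex symplectic reflection algebra at $t=0$, for instance a rational Cherednik algebra. Deforming the parameter $t$ makes $\mathsf H$ a Poisson order over its centre $Z$ \cite[\S2.2, \S7]{BG}. The variety $\Spec(Z)$ is often singular. The map $H$ depends on a choice of lifts, but only up to inner derivations. Hence the Poisson ideals do not depend on this choice, and by Corollary~\ref{C:equal} neither do the annihilators.

\begin{Corollary}
\label{C:sra}
For every parameter $\mathbf c$, the annihilators of simple Poisson $\mathsf H$-modules form a finite space homeomorphic to $\Prim_\Co(\mathsf H)$. Each of them is the annihilator of a module $M(I,\C)$. Their contractions to $Z$ are exactly the defining ideals of the closures of the symplectic leaves.
\end{Corollary}
\begin{proof}
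The Poisson primitive ideals of $Z$ are the defining ideals of the closures of the leaves \cite[Lemma~3.5]{BG}, and there are finitely many leaves \cite[Theorem~7.8]{BG}. Contraction maps $\PPrim(\mathsf H)$ onto $\PPrim(Z)$. Its fibres are finite, because the primes lying over $\p$ correspond to the primes of the artinian algebra $\mathsf H\otimes_Z\Frac(Z/\p)$. Now apply the first and third theorems.
\end{proof}

The PDME is no longer needed to describe the annihilators over $\C$, but it still constrains the modules.

\begin{Corollary}
\label{C:torsion}
Suppose that $\chr\kk=0$, and let $M$ be a simple Poisson $A$-module with $\Supp(M)=\V(M)$. Then $\Ann_A(M)$ is a locally closed point in the space of prime Poisson ideals of $A$.
\end{Corollary}
\begin{proof}
Let $P=\Ann_A(M)$, and take $J$ and $f$ as in the second theorem. Both $P$ and $J$ are prime, so the hypothesis gives $J=P$. Hence every prime Poisson ideal which strictly contains $P$ contains $f$.
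\end{proof}

Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM} constructed complex affine Poisson domains in which the zero ideal is Poisson primitive but not locally closed. By Theorem~\ref{T:exists} such a domain has faithful simple Poisson modules. By Corollary~\ref{C:torsion} and Lemma~\ref{L:assoc}, all of them are torsion modules.

Conditions (i) and (ii) of the first theorem were used only through Lemma~\ref{L:denseZ}. A positive answer to the following question would therefore extend part (b) to every field.

\begin{Problem}
Let $\kk$ have finite transcendence degree over $\Q$, and let $Z$ be a finitely generated Poisson domain over $\kk$. Suppose that one maximal ideal of $Z$ has Poisson core zero. Are the maximal ideals with this property Zariski dense?
\end{Problem}

This resembles the Zariski dense orbit problem of arithmetic dynamics (see \cite{MX}), with symplectic leaves in place of orbits.

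\end{document}
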